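\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\vd}{\mathrm{d}}
\newcommand{\ep}{\epsilon}

\title{Stopping a Brownian bridge with an unknown pinning point:\\
an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short proofs are given of the two theorems of Ekstr\"om and Vaicenavicius on
the optimal stopping of a Brownian bridge with a random pinning point. Both
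proofs use one stopping rule from all starting points. Continuity of the value
function then follows by dominated convergence, and the existence of a single
stopping boundary follows from the monotonicity of the exponential function.
Moreover, no bound on the posterior variance is needed, and the drift is only
required to change sign once rather than to be monotone.
\end{abstract}

\section{Introduction}

A Brownian bridge describes a fluctuating quantity that must reach a given level
at a given date, such as the running total of draws from an urn, or a stock
price attracted to a strike. The strategy that maximises its expected value was
found by Shepp \cite{S}; a second derivation is in \cite{EW}. If the final level
is known only through a prior distribution, then the observer learns about it
while waiting, and explicit solutions are exceptional.

The problem with a general prior was studied by Ekstr\"om and Vaicenavicius
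\cite{EV}, who prove two theorems. By the first \cite[Theorem 2.5]{EV}, the
value function is continuous, it solves a free-boundary problem, and the first
entry to the stopping region is optimal. By the second \cite[Theorem 3.2]{EV},
the stopping region is one-sided if the drift of the observed process is
monotone in space. Both proofs start from a stochastic differential equation
(SDE) supplied by filtering theory, whose drift is made Lipschitz by assuming a
bounded posterior variance. Continuity is obtained by squeezing the value
between those of two auxiliary problems, one of which involves Shepp's solution,
and one-sidedness by comparing solutions of the SDE. The closest later work is
that of Azze and D'Auria \cite{AD} on Gauss--Markov bridges. Under a similar
variance bound, they establish local Lipschitz continuity through a Wasserstein
coupling of the pinning points, and they find a single boundary for a class of
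strongly log-concave priors.

In this note, we prove both theorems of \cite{EV} without filtering theory,
auxiliary stopping problems or comparison of solutions. After a deterministic
change of coordinates, the law of a bridge given its endpoint does not depend on
where the bridge started. Hence the payoff of a fixed stopping rule depends on
the starting point only through explicit factors. These payoffs are
equicontinuous, which gives continuity of the value. Furthermore, up to a
positive factor, the gain from a fixed rule is a Laplace transform of the drift
times a non-negative weight. If the drift changes sign once, then each rule is
profitable on a half-line, and the continuation region is a union of such
half-lines.

The ingredients are classical. The change of coordinates is Doob's \cite{D49},
and it appears in \cite{S} and in \cite[Section 2]{EV}. The description of the
process as a Doob transform can be found in \cite{B} and \cite{AD}. Our formula
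for the gain reflects the known martingale property of the F\"ollmer drift,
compare \cite{L}. The sign argument is the simplest case of variation
diminishing \cite{K}, and arguments of this type have long been used to find the
shape of Bayes sequential tests, see \cite{So} and \cite{BCS}. Our contribution
is to combine them for the present problem. No result of \cite{EV} or \cite{AD}
is used.

\section{The model and basic properties of the value}

Let $\mu$ be the prior distribution of the pinning point of a standard Brownian
bridge that starts from $0$ at time $0$ and pins at time $1$. (Other horizons,
variances and starting points reduce to these by an affine change of variables.)
Write $p_s$ for the density of $N(0,s)$. For $(t,z)\in[0,1)\times\R$, define
\[
H(t,z):=\int_\R\frac{p_{1-t}(x-z)}{p_1(x)}\,\mu(\vd x),\qquad
q_{t,z}(x):=\frac{p_{1-t}(x-z)}{p_1(x)H(t,z)},
\]
and
\[
\mu_{t,z}(\vd x):=q_{t,z}(x)\,\mu(\vd x),\qquad
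h(t,z):=\int_\R x\,\mu_{t,z}(\vd x).
\]
As a function of $x$, the density $q_{t,z}$ is proportional to
$\exp\big(\frac{xz}{1-t}-\frac{tx^2}{2(1-t)}\big)$, so $\mu_{t,z}$ and $h$ are
the posterior distribution and the posterior mean of \cite{EV}.

We assume only that $\int e^{zx}\mu(\vd x)<\infty$ for all $z\in\R$. This says
that every $\mu_{0,z}$ is defined, so it is contained in the standing assumption
of \cite{EV} that the variance of $\mu_{t,z}$ is bounded on $[0,t_0]\times\R$
for each $t_0<1$. It follows that $q_{t,z}(x)$ is continuous in $(t,z)$, with
\begin{equation}\label{E:q}
q_{t,z}(x)\le Ce^{C|x|}\quad\text{locally uniformly in }(t,z).
\end{equation}
Also, differentiation under the integral sign shows that $H$ is smooth and that
\begin{equation}\label{E:H}
\partial_tH+\tfrac12\partial_z^2H=0,\qquad
\frac{\partial_zH(t,z)}{H(t,z)}=\frac{h(t,z)-z}{1-t}.
\end{equation}

\subsection{The Markovian problem}

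Let $Z$ be the coordinate process on $C[t,1]$, with natural filtration
$\{\F_s\}$. Under $\W_{t,z}$, let $Z$ be a Brownian motion with $Z_t=z$. Under
$\P_{t,z}$, let $Z_1$ have law $\mu_{t,z}$ and, given $Z_1=x$, let $Z$ be a
Brownian bridge from $(t,z)$ to $(1,x)$. The original problem corresponds to
$\P_{0,0}$. Since $Z_1$ is $\P_{t,z}$-integrable, so is $Z^*:=\sup_s|Z_s|$.

For $\theta<1$, the bridge to $(1,x)$ has the density
$p_{1-\theta}(x-Z_\theta)/p_{1-t}(x-z)$ with respect to $\W_{t,z}$ on
$\F_\theta$. Integrating against $\mu_{t,z}$, we get
\begin{equation}\label{E:Doob}
\frac{\vd\P_{t,z}}{\vd\W_{t,z}}\bigg|_{\F_\theta}
=\frac{H(\theta,Z_\theta)}{H(t,z)},\qquad t\le\theta<1.
\end{equation}
Thus $\{\P_{t,z}\}$ is a Doob transform of Brownian motion, from which it
inherits the strong Markov property. In particular,
$\E_{t,z}[Z_1\,|\,\F_\theta]=h(\theta,Z_\theta)$.

The value function is
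\[
v(t,z):=\sup_{t\le\tau\le1}\E_{t,z}[Z_\tau],\qquad v(1,z):=z,
\]
where $\tau$ ranges over stopping times. The continuation and stopping regions
are
\[
\cC:=\{(t,z)\in[0,1)\times\R: v(t,z)>z\},\qquad
\cD:=([0,1]\times\R)\setminus\cC,
\]
and we put $\tau_\cD:=\inf\{s\ge t:(s,Z_s)\in\cD\}$.

\begin{remark}
This is the value function of \cite{EV}. Indeed, by \eqref{E:H}, \eqref{E:Doob}
and Girsanov's theorem, $Z$ solves
$\vd Z_s=\frac{h(s,Z_s)-Z_s}{1-s}\ud s+\vd\hat W_s$ for a Brownian motion
$\hat W$. This is the equation that defines the process in \cite{EV}, and its
solution is unique because the drift is smooth. We make no further use of it.
Passing to the usual augmentation of the filtration does not change $v$, since
$(\tau+\ep)\wedge1$ is then a.s.\ equal to a stopping time of $\{\F_s\}$.
\end{remark}

\subsection{One rule for all starting points}

Let $\P^x$ denote the law of a Brownian motion with drift $x$ started from $0$.

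\begin{proposition}[Removing the starting point]\label{P:U}
Let $t<\theta\le1$ and $\kappa:=1/(\theta-t)$, and define the process $U$ by
\begin{equation}\label{E:U}
Z_{\theta-1/(\kappa+r)}=\frac{\kappa z+U_r}{\kappa+r},\qquad 0\le r<\infty.
\end{equation}
Under $\P_{t,z}$, the conditional law of $U$ given $Z_\theta=x$ is $\P^x$.
\end{proposition}

\begin{proof}
Given $Z_\theta=x$, the process $Z$ is a Brownian bridge from $(t,z)$ to
$(\theta,x)$. This holds by definition if $\theta=1$, and otherwise because the
density \eqref{E:Doob} depends on $Z_\theta$ alone. The left-hand side of
\eqref{E:U} is therefore conditionally Gaussian, with mean
$(\kappa z+xr)/(\kappa+r)$ and covariance $r/((\kappa+r)(\kappa+r'))$ for
$r\le r'$. So $U$ has mean $xr$ and covariance $r\wedge r'$.
\end{proof}

By a \emph{rule} we mean a stopping time $\rho$, with values in $[0,\infty]$, of
the coordinate process on $C[0,\infty)$. The path of $U$ up to time $r$ and the
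path of $Z$ up to time $\theta-1/(\kappa+r)$ determine each other. Hence,
whatever the starting point, the stopping times of $Z$ with values in
$[t,\theta]$ are exactly the times
\begin{equation}\label{E:rule}
\tau=\theta-\frac1{\kappa+\rho(U)},\qquad\rho\text{ a rule}.
\end{equation}

The next result contains \cite[Theorem 2.5]{EV}.

\begin{theorem}[Continuity, optimality and the free-boundary problem]
\label{T:OS}\leavevmode
\begin{enumerate}[(i)]
\item The function $v$ is continuous on $[0,1)\times\R$.
\item For every $(t,z)\in[0,1)\times\R$, we have
$v(t,z)=\E_{t,z}[Z_{\tau_\cD}]$.
\item On $\cD$, we have $v(t,z)=z$. On $\cC$, the function $v$ is $C^{1,2}$ and
\[
\partial_tv+\frac{h(t,z)-z}{1-t}\,\partial_zv+\frac12\,\partial_z^2v=0.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\begin{enumerate}[(i)]
\item
Take $\theta=1$, so that $\kappa=1/(1-t)\ge1$. Let $G_{t,z}(r)$ be the
right-hand side of \eqref{E:U}, with $G_{t,z}(\infty):=x$ under $\P^x$. By
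Proposition~\ref{P:U} and \eqref{E:rule},
\[
v=\sup_\rho J_\rho,\qquad
J_\rho(t,z):=\int_\R\E^x\big[q_{t,z}(x)G_{t,z}(\rho)\big]\,\mu(\vd x).
\]
For every rule $\rho$, the difference $|J_\rho(t',z')-J_\rho(t,z)|$ is at most
\begin{equation}\label{E:equi}
\int_\R\E^x\Big[\sup_{0\le r\le\infty}
\big|q_{t',z'}(x)G_{t',z'}(r)-q_{t,z}(x)G_{t,z}(r)\big|\Big]\,\mu(\vd x).
\end{equation}
Since $U_r/r\to x$, the function $G$ is $\P^x$-a.s.\ jointly continuous on
$[0,1)\times\R\times[0,\infty]$. As $[0,\infty]$ is compact, the supremum in
\eqref{E:equi} tends to $0$ as $(t',z')\to(t,z)$. Moreover,
$|G_{t,z}|\le|z|+M$, where $M:=\sup_r|U_r|/(1+r)$. We have
$\E^x[M]\le|x|+\E^0[M]<\infty$, because under $\P^0$ the variable $M$ is the
maximal modulus of a standard bridge. By \eqref{E:q} and dominated convergence,
\eqref{E:equi} tends to $0$. Thus the functions $J_\rho$ are equicontinuous, and
their supremum is continuous.

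\item
Fix $(t,z)$, drop it from $\P$ and $\E$, and write $V_s:=v(s,Z_s)\ge Z_s$. For
all stopping times $\sigma$ and $\tau$,
\begin{equation}\label{E:DP}
\E[Z_\tau;\,\tau\ge\sigma]\le\E[V_\sigma;\,\tau\ge\sigma]
\qquad\text{and}\qquad
\E[V_\sigma]\le v(t,z).
\end{equation}
The first inequality follows from the strong Markov property at $\sigma$ and the
definition of $v$. For the second, choose maximising sequences of rules at a
countable dense set of points, and list all these rules as
$\rho_1,\rho_2,\dots$. By equicontinuity, $v=\sup_kJ_{\rho_k}$ on
$[0,1)\times\R$. Now wait until $\sigma$ and, if $\sigma<1$, follow the first
rule $\rho_k$ with $J_{\rho_k}(\sigma,Z_\sigma)>V_\sigma-\ep$. This stopping
time earns at least $\E[V_\sigma]-\ep$, and $\ep>0$ is arbitrary.

Let $\sigma_\ep:=\inf\{s\ge t:V_s-Z_s\le\ep\}\le1$, and take stopping times
$\tau_n$ with $\E[Z_{\tau_n}]\to v(t,z)$. By the second inequality in
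\eqref{E:DP},
\[
\ep\,\P(\tau_n<\sigma_\ep)\le\E[V_{\tau_n}-Z_{\tau_n}]
\le v(t,z)-\E[Z_{\tau_n}]\to0.
\]
By (i) and $V_1=Z_1$, we have $V_{\sigma_\ep}\le Z_{\sigma_\ep}+\ep$, so the
first inequality gives
\[
\E[Z_{\tau_n}]\le\E[Z_{\sigma_\ep}]+\ep+2\,\E[Z^*;\,\tau_n<\sigma_\ep].
\]
Hence $v(t,z)\le\E[Z_{\sigma_\ep}]+\ep$. As $\ep\searrow0$, the times
$\sigma_\ep$ increase to some $\sigma_0\le\tau_\cD$. Either $\sigma_0=1$, or
$V_{\sigma_0}=Z_{\sigma_0}$ by (i); in both cases $\sigma_0=\tau_\cD$. Dominated
convergence yields $v(t,z)\le\E[Z_{\tau_\cD}]$, as required.

\item
Since $v(t,z)\ge z$, the claim on $\cD$ holds by definition. By (i), the set
$\cC$ is open in $[0,1)\times\R$, so it suffices to consider a rectangle
$R=[t_0,t_1)\times(z_0,z_1)$ with closure in $\cC$. Let $(t,z)\in R$, and let
$\sigma$ be the exit time of $(s,Z_s)$ from $R$. Since $\sigma\le\tau_\cD$, part
(ii) and \eqref{E:DP} give $v(t,z)=\E_{t,z}[V_\sigma]$. By \eqref{E:Doob} and
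optional sampling, this means that
\[
(Hv)(t,z)=\int (Hv)(\sigma,Z_\sigma)\ud\W_{t,z}.
\]
For any continuous $f$ on $\partial R$, the function
$u(t,z)=\int f(\sigma,Z_\sigma)\ud\W_{t,z}$ is $C^{1,2}$ on $R$ and solves
$\partial_tu+\frac12\partial_z^2u=0$; this is the classical solution of the
Dirichlet problem for the heat equation \cite{D55}. Applying this with $f=Hv$
and using \eqref{E:H}, we obtain
\[
0=\frac1H\Big(\partial_t+\frac12\partial_z^2\Big)(Hv)
=\partial_tv+\frac{h(t,z)-z}{1-t}\,\partial_zv+\frac12\,\partial_z^2v.
\qedhere
\]
\end{enumerate}
\end{proof}

\begin{remark}
The simplification lies in (i), where the pinning time needs no separate
treatment. The steps from (i) to (ii) and (iii) are the standard ones, compare
\cite{PS}. They are quoted from the general theory in \cite{EV}, and are written
out here so that no theorem on optimal stopping has to be assumed.
\end{remark}

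\section{Structure of the continuation region}

In this section, we express the gain from a stopping time through the drift at
one fixed later time, and then read off the shape of $\cC$.

\subsection{The gain from waiting}

\begin{proposition}[Gain equals duration times drift]\label{P:gain}
If $\theta<1$ and $\tau$ is a stopping time with values in $[t,\theta]$, then
\[
\E_{t,z}[Z_\tau]-z
=\E_{t,z}\Big[(\tau-t)\,\frac{h(\theta,Z_\theta)-Z_\theta}{1-\theta}\Big].
\]
\end{proposition}

\begin{proof}
The slope $N_s:=(Z_1-Z_s)/(1-s)$ is a martingale in the filtration generated by
$Z$ and $Z_1$. Indeed, in the coordinates \eqref{E:U} with horizon $1$ it equals
$N_t-(U_r-rZ_1)$, and $U_r-rZ_1$ is a Brownian motion independent of $Z_1$. Now
\[
Z_\tau-z=(1-t)N_t-(1-\tau)N_\tau.
\]
By optional sampling, both $N_t$ and $N_\tau$ may be replaced by $N_\theta$
under the expectation, which leaves $\E_{t,z}[(\tau-t)N_\theta]$. Conditioning
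on $\F_\theta$ replaces $Z_1$ by $h(\theta,Z_\theta)$.
\end{proof}

\subsection{One sign change gives one boundary}

\begin{theorem}[A single stopping boundary]\label{T:one}\leavevmode
\begin{enumerate}[(i)]
\item Suppose that for each $\theta\in[0,1)$ there is $c\in[-\infty,\infty]$
such that $h(\theta,x)-x$ is non-negative for $x<c$ and non-positive for $x>c$.
Then $\cC=\{(t,z)\in[0,1)\times\R:z<b(t)\}$ for some
$b:[0,1)\to[-\infty,\infty]$.
\item If the same holds with the two signs exchanged, then
$\cC=\{(t,z)\in[0,1)\times\R:z>b(t)\}$ for some $b:[0,1)\to[-\infty,\infty]$.
\end{enumerate}
In particular, (i) applies if $h(t,z)-z$ is decreasing in $z$, and (ii) applies
if it is increasing in $z$. These two cases form \cite[Theorem 3.2]{EV}.
\end{theorem}

\begin{proof}
Let $(t,z)\in\cC$, so that $\E_{t,z}[Z_\tau]>z$ for some $\tau$. By dominated
convergence, we may assume that $\tau\le\theta$ for some $\theta\in(t,1)$.
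Represent $\tau$ by a rule $\rho$ as in \eqref{E:rule}, and let $\tau_w$ be the
stopping time given by the same rule from the starting point $(t,w)$.

By Proposition~\ref{P:U}, the conditional mean of $\tau_w-t$ given $Z_\theta=x$
is $m(x):=\E^x[\theta-t-1/(\kappa+\rho)]\ge0$, which does not depend on $w$. By
\eqref{E:Doob}, the density of $Z_\theta$ under $\P_{t,w}$ is proportional to
$e^{\kappa wx}p_{\theta-t}(x)H(\theta,x)$. So, by Proposition~\ref{P:gain}, the
gain $\E_{t,w}[Z_{\tau_w}]-w$ has the sign of the absolutely convergent integral
\[
I(w):=\int_\R e^{\kappa wx}\,\big(h(\theta,x)-x\big)\,
m(x)\,p_{\theta-t}(x)\,H(\theta,x)\ud x.
\]
In particular, $I(z)>0$.

If $c$ is infinite, then the integrand has constant sign, so $I(w)>0$ for all
$w$. If $c$ is finite, then in case (i) the function
\[
w\mapsto e^{\kappa w(x-c)}\big(h(\theta,x)-x\big)
\]
is non-increasing for every $x$. Hence so is $e^{-\kappa wc}I(w)$, and $I(w)>0$
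for all $w\le z$. Either way, $(t,w)\in\cC$ for all $w\le z$. The $t$-section of
$\cC$ is open by Theorem~\ref{T:OS}(i), so it has the form $(-\infty,b(t))$.

In case (ii) the displayed function is non-decreasing. Then $(t,w)\in\cC$ for
all $w\ge z$, and the section has the form $(b(t),\infty)$.
\end{proof}

\begin{remark}
The comparison step in \cite{EV} is itself brief, but it rests on the filtering
equation, the Lipschitz bound on the drift, the non-crossing of strong solutions
driven by one Brownian motion, and integration of a singular drift up to the
pinning time. The proof above replaces these by the mean and covariance of a
Brownian bridge and optional sampling.
\end{remark}

\section{Beyond monotone drifts: a Gaussian mixture prior}

By \eqref{E:H}, the function $h(t,z)-z$ is decreasing in $z$ exactly when
$H(t,\cdot)$ is log-concave, whereas Theorem~\ref{T:one}(i) asks only that
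$H(t,\cdot)$ be unimodal. We close by showing that the latter condition is
strictly weaker.

\begin{example}[Pinning that may not occur]
Let $\mu=\alpha N(0,\gamma^2)+(1-\alpha)N(0,1)$, where $\alpha\in(0,1)$ and
$\gamma\in[0,1)$. With $T:=1/(1-\gamma^2)$, Gaussian integration gives
\[
H(t,z)=1-\alpha+\alpha\,\frac{p_{T-t}(z)}{p_T(0)}.
\]
By \eqref{E:H}, the function $h(t,z)-z$ has the sign of $-z$ and tends to $0$ as
$|z|\to\infty$. It is therefore not monotone in $z$ for any $t$, and
\cite[Theorem 3.2]{EV} does not apply. Theorem~\ref{T:one}(i) applies with $c=0$
and gives a single upper boundary. For $\gamma=0$, the observed process is
either a standard bridge or a Brownian motion, and the conclusion agrees with
the explicit solution found by Glover \cite{G}.
\end{example}

\end{document}
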